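# Rotation Invariance and Computational Sufficiency Beyond Single-Linkage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-linkage thresholding reduces the Graphical Lasso, sparse PCA and many other $\ell_1$ penalized estimators, but it removes nothing once the thresholded covariance matrix is connected. Is there still a small part of the data that serves all of these procedures? We show that there is, provided the loss is rotation invariant and an arbitrarily small error in the objective is allowed. For a $p\times p$ input whose thresholded graph has bounded degree, connected or not, a single space of dimension $\mathrm{polylog}(p)$, supported on $p\,\mathrm{polylog}(p)$ entries, contains a near-minimizer for *every* closed convex rotation invariant loss. It can be found in time $p^2\,\mathrm{polylog}(p)$, nearly the cost of reading the input. For one loss at a time, the cost is also polynomial in the degree and the accuracy. No smoothness, strong convexity or conditioning is assumed. For the Graphical Lasso the degree condition can be dropped: every correlation matrix can be handled, to accuracy $\varepsilon$ per variable, in time $p^2\,\mathrm{poly}(1/(\varepsilon\lambda),\log p)$. Under sign symmetry alone, dimension of order $p^2$ can be necessary.

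## 1 Introduction

A reduction of the data is *computationally sufficient* for a collection of procedures if each procedure can be computed from it. Vu (2018a) introduced this concept and showed how symmetry produces such reductions. In his main example the loss is unchanged by flipping the signs of variables, and the reduction erases all covariances between different single-linkage clusters.

That reduction depends on the thresholded graph being disconnected. A path through the variables is enough to defeat it, although a path has only $p-1$ edges. This raises three questions.

1. Can the procedures be reduced simultaneously when there is only one cluster?
2. Can they then be computed at roughly the cost of single-linkage clustering?
3. Which symmetry is needed?

Three of Vu's four matrix estimators have losses invariant under all rotations. This article shows that rotation invariance gives positive answers to the first two questions, up to any prescribed error in the objective, and that sign invariance is not enough for the first.

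Section 2 gives an example and reviews earlier work. Section 3 states the results. Section 4 derives the consequences of rotation invariance, Section 5 develops the algorithm, and Section 6 proves the main theorems. Section 7 treats smaller groups, and Section 8 discusses limitations.

## 2 A motivating example

### 2.1 One large cluster

Let $N$ be the adjacency matrix of a connected 3-regular graph, and put

$$X=I+N/3,\qquad \lambda=1/6. \tag{2.1}$$

Now replace the zero entries of $X$ by arbitrary numbers of size at most $\lambda/2$. Each row has only three off-diagonal entries above the threshold. Yet there is one cluster, so single-linkage thresholding keeps all $p^2$ entries. If the graph is an expander, it cannot even be cut into small pieces by ignoring a small fraction of its edges. Theorem 1 below reduces every such input to nearly linear size.

### 2.2 Exact thresholding, fast solvers, and their limits

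Witten, Friedman and Simon (2011) and Mazumder and Hastie (2012) discovered the block decomposition of the Graphical Lasso. Vu (2018a) extended it to all sign invariant losses, and Vu (2018b) treated penalties associated with reflection groups.

Within a block, Fattahi and Sojoudi (2019) give conditions under which the Graphical Lasso has the same support as the thresholded input. Zhang, Fattahi and Sojoudi (2018) obtain linear time after thresholding under such conditions, together with a sparse chordal embedding. For general inputs, Atchadé, Mazumder and Chen (2015) prove the bound $O(p^3\,\mathrm{cond}(\hat\theta)^2\log(1/\varepsilon))$. Hsieh et al. (2013) replace dense inversion by conjugate gradients, whose cost depends on the sparsity and conditioning of the iterates.

Fast matrix multiplication lowers the exponent of dense methods, to $9/4$ according to a recent preprint (OpenAI, 2026). For sparse PCA with one $k$-sparse component, Iakovidis and Pensia (2026) solve a relaxed certification problem in time $O(p^2+pk^{O(\log k)})$.

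We know of no earlier reduction of nearly linear size that serves all rotation invariant losses. Nor do we know of a nearly quadratic bound for the Graphical Lasso that is free of structural and conditioning assumptions.

## 3 Approximate computational sufficiency

### 3.1 Definitions

Throughout, $p\ge3$, $X\in\mathrm{Sym}_p$ has entries in $[-1,1]$, $0<\lambda\le1$ and $0<\varepsilon\le1/2$. We write $\|\cdot\|_1$, $\|\cdot\|_*$ and $\|\cdot\|$ for the entrywise $\ell_1$, nuclear and operator norms. The estimator with generator $A$ minimizes

$$F_A=A-\phi,\qquad \phi(\theta)=\langle X,\theta\rangle-\lambda\sum_{i\ne j}|\theta_{ij}|.$$

The function $\phi$ is concave, positively homogeneous and 2-Lipschitz for $\|\cdot\|_1$. It satisfies $\phi(\theta+\tau I)=\phi(\theta)+\tau\operatorname{tr}X$.

A generator $A:\mathrm{Sym}_p\to\mathbb R\cup\{+\infty\}$ is *spectral* if it is closed, convex, proper and invariant under orthogonal conjugation. We write $\theta'\preceq_{\mathcal O}\theta$ if $\theta'$ lies in the orbitope of $\theta$, the convex hull of its orthogonal conjugates. Equivalently, the eigenvalues of $\theta$ majorize those of $\theta'$. In that case $A(\theta')\le A(\theta)$ for every spectral $A$.

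**Definition 1.** A subspace $\mathcal L\subseteq\mathrm{Sym}_p$ is *$\varepsilon$-sufficient* at $X$ for a class of generators if

$$\inf_{\mathcal L}F_A\le F_A(\theta)+\varepsilon\|\theta\|_*$$

for every $A$ in the class and every $\theta$.

A problem restricted to $\mathcal L$ uses only the entries of $X$ on the support of $\mathcal L$. Vu's block diagonal subspace is $0$-sufficient for the sign invariant generators.

Let $S_\mu$ have zero diagonal and off-diagonal entries $(|X_{ij}|-\mu)_+$. Let $\kappa$ be any known number with

$$\kappa\ge1+\inf_{0<s\le\lambda}\|S_{\lambda-s}\|/s.$$

In particular $\|S_\lambda\|\le\kappa-1$. If the graph $\{|X_{ij}|>\lambda/2\}$ has maximum degree $d$, we may take $\kappa=1+2d/\lambda$. The same value works if $X$ is entrywise within $\lambda/2$ of a matrix with absolute row sums at most $d$. Connectivity plays no part.

Running times count real arithmetic operations, elementary functions and random draws. An arbitrary generator is accessed through *eigenvalue programs*. These are convex programs over a polytope in which $A$ is evaluated only at diagonal matrices that are constant on prescribed blocks. The other terms in their objectives are linear, quadratic or logarithmic. Inverse polynomial accuracy in these programs is enough.

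### 3.2 Main results

**Theorem 1 (One reduction for all spectral generators).** *There is $C=\mathrm{poly}(\kappa/\varepsilon)$ and a randomized algorithm that, in time $p^2(\log p)^C$, returns at most $(\log p)^C$ matrices with at most $p(\log p)^C$ nonzero entries in total. With probability at least $1-1/p$, their span $\mathcal L$ has the following property. For every $\theta\in\mathrm{Sym}_p$ there is $\tilde\theta\in\mathcal L$ with*

$$\tilde\theta\preceq_{\mathcal O}\theta\qquad\text{and}\qquad\phi(\tilde\theta)\ge\phi(\theta)-\varepsilon\|\theta\|_*.$$

*In particular, $\mathcal L$ is $\varepsilon$-sufficient for all spectral generators.*

This algorithm never sees a generator. The majorization is exact, so hard eigenvalue constraints are preserved. When the generator is specified, the dependence on $\kappa/\varepsilon$ becomes polynomial.

**Theorem 2 (Computation).** *Let $A$ be spectral and finite somewhere on $\{\|\theta\|_*\le\beta\}$, where $\beta>0$. A randomized algorithm returns $\tilde\theta$ with $p\,\mathrm{poly}(\kappa/\varepsilon)$ nonzero entries such that, with probability at least $1-1/p$,*

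$$F_A(\tilde\theta)\le\min_{\|\theta\|_*\le\beta}F_A(\theta)+\varepsilon\beta.$$

*It takes time $p^2\,\mathrm{poly}(\kappa/\varepsilon,\log p)$ and solves eigenvalue programs whose number and dimension are $\mathrm{poly}(\kappa/\varepsilon,\log p)$.*

**Theorem 3 (Graphical Lasso for every input).** *Let $X\succeq0$ have diagonal entries at most $1$. In time $p^2\,\mathrm{poly}(1/(\varepsilon\lambda),\log p)$ one can find, with probability at least $1-1/p$, a matrix $\tilde\theta\succ0$ with $p\,\mathrm{poly}(1/(\varepsilon\lambda))$ nonzero entries that minimizes*

$$-\log\det\theta+\langle X,\theta\rangle+\lambda\|\theta\|_1$$

*to within $\varepsilon p$.*

### 3.3 Examples

In each example the feasible matrices are positive semidefinite, so a penalty on the diagonal equals $\lambda\operatorname{tr}\theta$ and can be absorbed in $A$. The eigenvalue programs are explicit and solvable in polynomial time by standard methods (Grötschel, Lovász and Schrijver, 1988). Let $\hat\theta$ be an exact solution.

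**Example 1 (Graphical Lasso).** By the optimality condition at $\hat\theta$, Theorem 3 bounds Stein's loss:

$$\operatorname{tr}(\hat\theta^{-1}\tilde\theta)-\log\det(\hat\theta^{-1}\tilde\theta)-p\le\varepsilon p.$$

With $n=p^{o(1)}$ observations, $\lambda\ge n^{-1/2}$ and $\varepsilon$ any fixed negative power of $n$, the time is $p^{2+o(1)}$.

**Example 2 (Sparse PCA via Fantope Projection).** For the estimator of Vu et al. (2013) with $k$ components, take $\beta=k$. The output lies in the Fantope and has error $\varepsilon$ per component. The time bound does not depend on $k$.

**Example 3 (Sparse covariance estimation).** The estimator of Xue, Ma and Zou (2012) has $A(\theta)=\frac12\|\theta\|_F^2$ on $\{\theta\succeq cI\}$, where we take $0\le c\le1$. Comparison with $I$, together with $\phi(\theta)\le\kappa\|\theta\|_*$, gives $\|\hat\theta\|_*\le4\kappa p$. Theorem 2 at accuracy $\varepsilon/(8\kappa)$ yields $\|\tilde\theta-\hat\theta\|_F^2\le\varepsilon p$.

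## 4 Rotation invariance and majorization

For real $k\ge0$ let

$$\Lambda_k(H)=\max\{\langle P,H\rangle:0\preceq P\preceq I,\ \operatorname{tr}P\le k\}.$$

At an integer $k\le p$ this is the sum of the $k$ largest eigenvalues of the positive part $H_+$. It is concave and nondecreasing in $k$, linear between integers, and constant for $k\ge p$. As a function of $H$ it is sublinear and monotone. It cannot increase when $H$ is restricted to disjoint diagonal blocks.

We identify vectors with diagonal matrices, and write $H\prec_w H'$ if $\Lambda_k(H)\le\Lambda_k(H')$ for all $k$.

Let $D(\theta)$ be the diagonal matrix of absolute row sums of $\theta$. For every vector $u$,

$$\sum_{i,j}|\theta_{ij}u_iu_j|\le u^TD(\theta)u,\qquad\text{so}\qquad\pm\theta\preceq D(\theta). \tag{4.1}$$

Put $q=\lfloor p/2\rfloor$. We center a matrix by writing $\theta=\tau I+\theta_0$, where $\tau$ is its $\lceil p/2\rceil$-th largest eigenvalue. Then $\theta_0$ has at most $q$ eigenvalues of each sign, and $\|\theta_0\|_*=\min_t\|\theta-tI\|_*$. Call $\theta$ *$M$-balanced* if

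$$D(\theta_0)\prec_wM\sigma(\theta_0),$$

where $\sigma$ lists the singular values. This implies $\|\theta_0\|_1\le M\|\theta_0\|_*$.

### 4.1 Solutions are balanced

**Lemma 1.** *For every $\theta$ there is a $\kappa$-balanced $\theta'\preceq_{\mathcal O}\theta$ with $\phi(\theta')\ge\phi(\theta)$.*

*Proof.* Let $\theta'$ maximize $\phi$ on the orbitope of $\theta$. Averaging $\theta'$ with its conjugate under the $i$-th sign flip erases the off-diagonal part of row and column $i$. This cannot increase $\phi$, so $\sum_{j\ne i}(X_{ij}\theta'_{ij}-\lambda|\theta'_{ij}|)\ge0$. With $S=S_{\lambda-s}$ it follows that

$$s\sum_{j\ne i}|\theta'_{ij}|\le\sum_jS_{ij}|\theta'_{ij}|.$$

Fix a set $U$ of $k$ indices. Form $Z$ from $I+S/s$ by erasing the rows outside $U$ and giving each entry the sign of the corresponding entry of $\theta'_0$. Then $\sum_{i\in U}D(\theta'_0)_{ii}\le\langle Z,\theta'_0\rangle$.

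The matrix $Z$ has rank at most $k$ and norm at most $1+\|S\|/s$. Von Neumann's trace inequality bounds the inner product by $(1+\|S\|/s)\Lambda_k(\sigma(\theta'_0))$. Take the infimum over $s$. ∎

### 4.2 Room for error

Let $\eta>0$ be smaller than a suitable absolute constant. Fix integers $0=k_0<\dots<k_m=p$, including $q$, such that for each $l$ either $k_l=k_{l-1}+1$ or $k_l\le(1+\eta)k_{l-1}$. We can take $m=O(\eta^{-1}\log p)$.

An *$\eta$-staircase* is a nonnegative nonincreasing vector in $\mathbb R^p$ that is constant on each block $(k_{l-1},k_l]$. Such grids are standard for symmetric norms (Chakrabarty and Swamy, 2019).

We say that $Y$ *$\eta$-fits* a pair of staircases $g=(g^+,g^-)$ if, for both signs,

$$\pm Y+\eta D(Y)\prec_w(1-\eta)g^\pm. \tag{4.2}$$

The margin in each row is proportional to the size of that row. This matters when the solution has low rank or lives on few variables.

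Put $|g|=\|g^+\|_1+\|g^-\|_1$. A pair is *short* if both vectors vanish beyond coordinate $q$. For a short pair, let $\Delta(g)$ be the diagonal matrix with entries $g_i^+-g_{p+1-i}^-$.

**Lemma 2.** *Let $\theta$ be $M$-balanced, with $M\ge1$ and $\eta\le1/(100M)$. There are a short pair $g$ and a matrix $Y$ that $\eta$-fits it, such that*

$$\Delta(g)\preceq_{\mathcal O}\theta_0,\qquad|g|=\|\theta_0\|_*,\qquad\|Y\|_1\le\|\theta_0\|_1,\qquad\|Y-\theta_0\|_1\le8\eta M\|\theta_0\|_1.$$

*Proof.* Let $\gamma^\pm$ be the sorted eigenvalues of $(\pm\theta_0)_+$, and let $g^\pm$ be their block averages. The pair is short and the first two claims hold. The partial sums of $g^\pm$ and $\gamma^\pm$ agree on the grid, so concavity gives $\gamma^\pm\prec_w(1+\eta)g^\pm$.

Let $d$ be the diagonal of $D(\theta_0)$. Then $d\prec_wM(\gamma^++\gamma^-)$. For nonnegative vectors, $x\prec_wy$ holds exactly when $x=By$ for a doubly substochastic $B$ (Marshall, Olkin and Arnold, 2011, Theorem 2.C.4). Applying $B$ to the two summands separately gives

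$$D(\theta_0)=D^++D^-,\qquad D^\pm\succeq0\text{ diagonal},\qquad D^\pm\prec_wM\gamma^\pm.$$

Set $Y_0=\theta_0+2\eta(D^+-D^-)$. Since $D(Y_0)\preceq2D(\theta_0)$,

$$\pm Y_0+\eta D(Y_0)\preceq\pm\theta_0+4\eta D^\pm\prec_w(1+4\eta M)\gamma^\pm.$$

Take $Y=cY_0$ with $c=(1-\eta)/((1+\eta)(1+4\eta M))$. Then (4.2) holds. The norm bounds follow from $1-c\le6\eta M$ and $c(1+2\eta)\le1$. ∎

### 4.3 Returning to the orbitope

**Lemma 3.** *Let $g$ be a short pair and $0<\alpha<1$. Suppose that*

$$\Lambda_k(\pm H)\le\Lambda_k(g^\pm)+\frac{\alpha|g|k}{2p}\quad(k=1,\dots,q),\qquad|\operatorname{tr}H-\operatorname{tr}\Delta(g)|\le\frac{\alpha|g|}2.$$

*Choose $c$ so that $H'=(1-\alpha)H+cI$ has the trace of $\Delta(g)$. Then $H'\preceq_{\mathcal O}\Delta(g)$ and $\|H'-H\|_1\le\alpha(\|H\|_1+2|g|)$.*

*Proof.* We have $|pc-\alpha\operatorname{tr}\Delta(g)|\le\alpha|g|/2$. This gives the norm bound, and also $\pm pc\le\alpha(2\|g^\pm\|_1-|g|/2)$. For $k\le q$, the $k$ largest eigenvalues of $\pm H'$ therefore sum to at most

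$$(1-\alpha)\Lambda_k(g^\pm)+\alpha\frac{2k}p\|g^\pm\|_1\le\Lambda_k(g^\pm).$$

The last step uses $\Lambda_k(g^\pm)\ge(k/q)\|g^\pm\|_1$. The majorization inequality at $k>q$ follows from equality of traces and the inequality for $-H'$ at $p-k\le q$. ∎

## 5 Fitting a sparse matrix to a spectrum

In this section "poly" means a polynomial in $1/\eta$ and $\log p$. "With high probability" means with failure probability at most $p^{-c}$, where $c$ may be any prescribed polynomial in $1/\eta$. This accommodates all union bounds below.

### 5.1 The basic problem

Let $\mathcal Z$ consist of the triples $z=(g^+,g^-,s)$, where $g^\pm$ are $\eta$-staircases with $\|g^\pm\|_1\le1$ and $|s|\le1$. Let $a$ be a closed, convex, proper function on $\mathcal Z$. A *competitor* is a pair $(Y,z_*)$ such that

$$\|Y\|_1\le1,\qquad Y\text{ $\eta$-fits }g_*,\qquad\operatorname{tr}Y=s_*,\qquad a(z_*)\le\min a+4.$$

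**Proposition 1.** *There is an algorithm that takes time $p^2\,\mathrm{poly}$, together with poly many minimizations over $\mathcal Z$ of $a$ plus linear, quadratic and logarithmic terms, and has the following guarantee. If a competitor exists, then with high probability it returns $z\in\mathcal Z$ and a matrix $H$ with $p\,\mathrm{poly}(1/\eta)$ nonzero entries such that*

$$\|H\|_1\le1,\qquad\Lambda_k(\pm H)\le\Lambda_k(g^\pm)+\eta k/p\ \ (k\ge1),\qquad|\operatorname{tr}H-s|\le4\eta, \tag{5.1}$$

*and $a(z)-\phi(H)\le a(z_*)-\phi(Y)+O(\eta)$ for every competitor.*

We combine multiplicative weights with random projections, following Arora and Kale (2007) and Steurer (2010). There are two obstacles. Eigenvalue constraints of every rank must be tested on matrices whose rows have very different sizes. A violation must then be converted into a linear inequality with bounded coefficients.

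### 5.2 Separation

Put $\zeta=\eta/(2p)$ and, for a staircase $g$,

$$\Gamma_g(k)=\Lambda_k(g)+\zeta(1+k).$$

This is affine in $g$. It is positive, increasing and concave in $k$, so $\Gamma_g(ck)\le c\,\Gamma_g(k)$ for $c\ge1$. Each $\Gamma_g(k)$ is a nonnegative combination of $\Gamma_g(k_0),\dots,\Gamma_g(k_m)$ with coefficients independent of $g$.

The next lemma removes the first obstacle. It is proved in Appendix A.

**Lemma 4.** *Let $n\ge p$, and let $H$ be symmetric, of order at most $p$, with at most $n$ nonzero entries. Let $D\succeq D(H)$ be diagonal with $\operatorname{tr}D\le1$, and let $g$ be a staircase with $\|g\|_1\le1$. In time $n\,\mathrm{poly}$ one can, with high probability, either conclude correctly that $\Lambda_k(H)\le\Gamma_g(k)$ for all $k$, or find $\hat P=VV^T$, where $V$ has poly columns, such that*

$$\langle\hat P,H+\tfrac\eta4D\rangle\ge(1-\tfrac\eta2)\Gamma_g(\operatorname{tr}\hat P), \tag{5.2}$$

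$$|\hat P_{ij}-P_{ij}|\le\tfrac\eta{100}\sqrt{P_{ii}P_{jj}}\quad\text{for some }0\preceq P\preceq I\text{ and all }i,j. \tag{5.3}$$

An *atom* is either zero or a symmetric matrix of unit $\ell_1$ norm supported on one set $\{(i,j),(j,i)\}$, with $i=j$ allowed. For a probability vector $x$ on the atoms, put

$$\Theta_x=\sum_ex_ee,\qquad D_x=\sum_ex_eD(e),\qquad\phi_x=\sum_ex_e\phi(e).$$

Then $D(\Theta_x)\preceq D_x$, $\operatorname{tr}D_x\le1$ and $\phi(\Theta_x)\ge\phi_x$. Expanding a competitor $Y$ without cancellation gives $x_*$ with $\Theta_{x_*}=Y$, $D_{x_*}=D(Y)$ and $\phi_{x_*}=\phi(Y)$. We identify the competitor with $v_*=(x_*,z_*)$.

A *cut* is an affine function

$$\ell(x,z)=\sum_ec_ex_e+c's-\sum_{\pm,l}w_l^\pm\Gamma_{g^\pm}(k_l),\qquad|c_e|\le4,\quad|c'|\le1,\quad w_l^\pm\ge0,$$

that is nonpositive at every competitor.

**Lemma 5.** *Given $v=(x,z)$, in time $p^2\,\mathrm{poly}$ one can find, with high probability, one of the following:*

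1. *a matrix $H$ with $p\,\mathrm{poly}(1/\eta)$ nonzero entries that satisfies (5.1) and $\phi(H)\ge\phi_x-5\eta$;*
2. *a cut with $\ell(v)\ge\eta^2/8$.*

*Proof.* If $|\operatorname{tr}\Theta_x-s|>\eta$, return the affine function $\pm(\operatorname{tr}\Theta_x-s)$ with the appropriate sign.

Otherwise draw $p\,\mathrm{poly}(1/\eta)$ atoms from $x$, and let $\tilde x$ be their empirical distribution. By Hoeffding's inequality and a union bound over $O(4^p)$ events, each of

$$\max_{u,u'\in\{\pm1\}^p}u^T(\Theta_{\tilde x}-\Theta_x)u',\quad\|D_{\tilde x}-D_x\|_1,\quad|\operatorname{tr}(\Theta_{\tilde x}-\Theta_x)|,\quad|\phi_{\tilde x}-\phi_x| \tag{5.4}$$

is at most $\eta^2/200$ with high probability.

*Packing the violations.* We accumulate violations until their coordinates are saturated, in the spirit of Garg and Könemann (2007). Start with $U=\{1,\dots,p\}$, $W^+=W^-=0$ and $\ell=0$. Apply Lemma 4 to the restrictions of $\pm\Theta_{\tilde x}$ and $D_{\tilde x}$ to $U\times U$, with staircase $g^\pm$. Stop if both signs pass or $U$ is empty.

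Otherwise take the returned $\hat P$ for one failing sign, padded with zeros, and put $w=1/\max_i\hat P_{ii}$. Add $w\hat P$ to the corresponding $W^\pm$, and add to $\ell$ the function

$$(x',z')\longmapsto w\Big[\langle\hat P,\pm\Theta_{x'}+\tfrac\eta2D_{x'}\rangle-(1-\tfrac\eta2)\Gamma_{g'^\pm}(\operatorname{tr}\hat P)\Big]. \tag{5.5}$$

Delete from $U$ every $i$ with $(W^++W^-)_{ii}\ge1$, and repeat.

Each step deletes an index. So there are at most $p$ steps, each costing $p\,\mathrm{poly}$. The diagonal entries of $W^++W^-$ never exceed $2$. At the end, put $\mu=\sum_{i\notin U}(D_{\tilde x})_{ii}$.

*The case $\mu\le\eta$.* Return the restriction $H$ of $\Theta_{\tilde x}$ to $U\times U$, padded with zeros. It satisfies both eigenvalue tests, and $\|H-\Theta_{\tilde x}\|_1\le2\eta$. With (5.4) this gives the first alternative.

*The case $\mu>\eta$.* By (4.1), (4.2) and (5.3), every competitor satisfies

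$$\langle\hat P,\pm Y+\tfrac\eta2D(Y)\rangle\le\langle P,\pm Y+\eta D(Y)\rangle\le(1-\eta)\Gamma_{g_*^\pm}(\operatorname{tr}P)\le(1-\tfrac\eta2)\Gamma_{g_*^\pm}(\operatorname{tr}\hat P).$$

Hence $\ell(v_*)\le0$. The coefficients

$$c_e=\langle W^+-W^-,e\rangle+\tfrac\eta2\langle W^++W^-,D(e)\rangle$$

are at most $3$ in size, so $\ell$ is a cut. By (5.2),

$$\ell(\tilde x,z)\ge\tfrac\eta4\langle W^++W^-,D_{\tilde x}\rangle\ge\tfrac\eta4\mu\ge\eta^2/4.$$

Grothendieck's inequality (see Alon and Naor, 2006) gives $|\langle W,B\rangle|\le4\max_{u,u'\in\{\pm1\}^p}u^TBu'$ whenever $W\succeq0$ has diagonal at most $2$. With (5.4) we obtain $\ell(v)\ge3\eta^2/16$.

It remains to compute the $c_e$ quickly. Each $W^\pm$ is stored as a Gram matrix of $p$ vectors of dimension $p\,\mathrm{poly}$. A Gaussian projection to dimension poly (Johnson and Lindenstrauss, 1984) gives all the $c_e$ to within $\eta^2/32$, in time $p^2\,\mathrm{poly}$. Subtract $\eta^2/32$ from each estimate. The result is still a cut, and its value at $v$ is at least $\eta^2/8$. ∎

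### 5.3 Proof of Proposition 1

We use regularized dual averaging (Xiao, 2010). Put $f(v)=a(z)-\phi_x$, $\rho=72/\eta^2$, $\delta=\eta/\rho^2$, and

$$R(v)=\sum_ex_e\log x_e+\frac{s^2}2-\sum_{\pm,l}\log\Gamma_{g^\pm}(k_l).$$

The oscillation of $R$ is poly. For $t=1,\dots,T$, where $T=\lceil\operatorname{osc}(R)/(\delta\eta)\rceil$, let $v_t$ minimize

$$J_t=tf+\rho\sum_{r<t}\ell_r+R/\delta.$$

The minimization separates. The $x$ part has an exponential closed form, and the $z$ part is one of the permitted programs.

Apply Lemma 5 at $v_t$. If it returns a cut, call it $\ell_t$. If it returns a matrix $H$, record $(H,z_t)$ and set $\ell_t=0$. The output is the recorded pair with the least $a(z)-\phi(H)$.

Let $B_R$ be the Bregman divergence of $R$. Optimality gives $J_t(v)\ge J_t(v_t)+B_R(v,v_t)/\delta$. We claim that, for all $v$,

$$B_R(v,v_t)/\delta+\rho\big(\ell_t(v)-\ell_t(v_t)\big)\ge-34\delta\rho^2=-34\eta. \tag{5.6}$$

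The $x$ terms contribute at least $-8\delta\rho^2$, by Pinsker's inequality. The $s$ terms contribute at least $-\delta\rho^2/2$. For the rest, $\ell_t(v_t)\ge0$ implies that $\sum w_l^\pm\Gamma_{g_t^\pm}(k_l)\le5$. Apply

$$(y-1-\log y)-u(y-1)\ge-u^2\qquad(y>0,\ 0\le u\le\tfrac12)$$

with $y=\Gamma_{g^\pm}(k_l)/\Gamma_{g_t^\pm}(k_l)$ and $u=\delta\rho w_l^\pm\Gamma_{g_t^\pm}(k_l)$. These terms contribute at least $-25\delta\rho^2$, which proves (5.6).

Put $\Psi_t=\min(J_t+\rho\ell_t)$ and $\Psi_0=\min R/\delta$. By (5.6),

$$\Psi_t\ge J_t(v_t)+\rho\ell_t(v_t)-34\eta\ge\Psi_{t-1}+f(v_t)+\rho\ell_t(v_t)-34\eta.$$

For a competitor, $\Psi_T\le Tf(v_*)+R(v_*)/\delta$. Summing shows that some $t$ satisfies

$$f(v_t)+\rho\ell_t(v_t)\le f(v_*)+35\eta.$$

Now $f(v_t)\ge\min a-2\ge f(v_*)-8$, while a cut would give $\rho\ell_t(v_t)\ge9$. So a matrix was recorded in this round, and it satisfies $a(z_t)-\phi(H)\le f(v_*)+40\eta$.

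Finally, suppose the $z$ part of $J_t$ is minimized only to within $\eta$. Its Bregman divergence from the exact minimizer is then at most $\delta\eta$. Thus $s$ changes by $O(\sqrt{\delta\eta})$, and each $\Gamma$ value by a factor $1+O(\sqrt{\delta\eta})$. This changes $\rho\ell_t$ by $O(\eta)$, so the argument holds with larger constants. ∎

## 6 Constructing the reductions

### 6.1 All generators at once

There are too many spectra to solve a problem for each. We instead split a solution into pieces that each occupy a bounded range of scales, and show that such pieces have few possible shapes.

*Proof of Theorem 1.* Put $\eta=c\varepsilon/\kappa^3$ for a small constant $c$. Also put $\eta'=\eta/10$, $n=\lceil1/\eta\rceil$ and $K=\eta^{-4(n-1)}$.

**The algorithm.** A *type* consists of:

- two $\eta'$-staircases $u^\pm$ whose nonzero entries are integer powers of $1+\eta'$ in $[\eta/2,4K]$;
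- a power of two $B\in[1,4Kp]$ with $\|u^\pm\|_1\le B$;
- an interval $\mathcal I$ from a fixed cover of $[-1,1]$ by $O(1/\eta)$ closed subintervals of length at most $\eta$.

There are $\mathrm{poly}(1/\eta)$ possible entries. A staircase is determined by the grid points at which it drops below each of them. So the number of types is $(\log p)^{\mathrm{poly}(1/\eta)}$.

For each type, run Proposition 1 with parameter $\eta'$, taking $a$ to be the convex indicator of $\{(u^+/B,u^-/B)\}\times\mathcal I$. The auxiliary minimizations are then trivial. Let $\mathcal L$ be the span of $I$ and the returned matrices. The bounds on time and size follow. From now on assume that all runs succeed.

Fix $\theta$. By Lemma 1 we may assume that it is $\kappa$-balanced. If $\theta_0=0$, then $\theta\in\mathcal L$. Otherwise rescale so that $\|\theta_0\|_*=1$. Lemma 2 gives $Y$ and $g$ with

$$|g|=1,\qquad\|Y\|_1\le\kappa,\qquad\|Y-\theta_0\|_1\le8\eta\kappa^2.$$

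**Separating scales.** We use a shifting argument as in Baker (1994). Put $d_i=D(Y)_{ii}$, and ignore indices with $d_i=0$. Give $i$ the level $l\in\mathbb Z$ if $\eta^{4(l+1)}<d_i\le\eta^{4l}$. Delete a residue class of levels modulo $n$ for which $\sum d_i\le\eta\kappa$. The remaining indices fall into groups $V_1,V_2,\dots$, with numbers $\mu_j$ such that

$$\mu_j<d_i\le K\mu_j\quad(i\in V_j),\qquad K\mu_{j+1}\le\eta^4\mu_j. \tag{6.1}$$

Let $Y_j$ and $D_j$ be the restrictions of $Y$ and $D(Y)$ to $V_j\times V_j$.

Deleting indices changes $\phi$ by at most $4\eta\kappa$. An entry $(i,i')$ joining different groups has $|Y_{ii'}|\le\min(d_i,d_{i'})\le\eta^2\sqrt{d_id_{i'}}$, and it contributes at most $(S_\lambda)_{ii'}|Y_{ii'}|$ to $\phi$. Together these entries contribute at most $\eta^2\|S_\lambda\|\sum d_i\le\eta^2\kappa^2$. Hence

$$\sum_j\phi(Y_j)\ge\phi(\theta_0)-O(\eta\kappa^2),\qquad\Big|\sum_j\operatorname{tr}Y_j-\operatorname{tr}\theta_0\Big|=O(\eta\kappa^2). \tag{6.2}$$

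**Assigning types.** Let $h_j^\pm\in\mathbb R^p$ list the sorted eigenvalues of $(\pm Y_j+\eta D_j)/\mu_j$, with those below $\eta/2$ replaced by zero. Its nonzero entries lie in $[\eta/2,2K]$. On $V_j$ we have $\eta'D(Y_j)\preceq\eta D_j-\frac\eta2\mu_jI$. Monotonicity of eigenvalues gives

$$\pm Y_j+\eta'D(Y_j)\prec_w\mu_jh_j^\pm.$$

Form $u_j^\pm$ from $h_j^\pm$ in three steps. Replace the entries in each block of the $\eta'$-grid by their minimum. Round the nonzero entries down to powers of $1+\eta'$. Then multiply by $(1+\eta')^4$.

Viewing vectors as step functions on $(0,\infty)$, the block minimum at $x$ is at least $h_j^\pm((1+\eta')x)$. So each of the first two steps reduces every $\Lambda_k$ by a factor of at most $1+\eta'$. Therefore

$$h_j^\pm\prec_w(1-\eta')u_j^\pm,\qquad u_j^\pm\le(1+\eta/2)h_j^\pm\ \text{ coordinatewise}.$$

Choose a power of two $B_j$ with $2\operatorname{tr}D_j\le B_j\mu_j\le4\operatorname{tr}D_j$. Then $\|u_j^\pm\|_1\le B_j$ by (4.1). Choose $\mathcal I_j$ containing $\operatorname{tr}Y_j/(B_j\mu_j)$. This defines a type for which $Y_j/(B_j\mu_j)$ is a competitor. Let $H_j$ be the matrix returned for that type.

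**Reassembling.** The matrices $H_j$ may have overlapping supports. The gaps in (6.1) make this harmless. In any coordinate, the first nonzero term of $\sum_j\mu_jh_j^\pm$ is at least $\eta\mu_j/2$, and all later terms sum to at most $2.5\eta^4\mu_j$. Hence

$$\sum_j\mu_ju_j^\pm\le(1+\eta)\max_j\mu_jh_j^\pm\prec_w(1+\eta)\bigoplus_j(\pm Y_j+\eta D_j)\prec_wg^\pm,$$

where the maximum is coordinatewise and the last step is (4.2).

Put $H=\sum_jB_j\mu_jH_j$, and note that $\sum_jB_j\mu_j\le4\kappa$. The function $\Lambda_k$ is subadditive on matrices and additive on nonnegative sorted vectors. So Proposition 1 and (6.2) give

$$\Lambda_k(\pm H)\le\Lambda_k(g^\pm)+\eta\kappa k/p\quad(k\ge1),\qquad\|H\|_1\le4\kappa,$$

$$|\operatorname{tr}H-\operatorname{tr}\Delta(g)|=O(\eta\kappa^2),\qquad\phi(H)\ge\phi(\theta_0)-O(\eta\kappa^2).$$

Apply Lemma 3 with $\alpha=O(\eta\kappa^2)$, and set $\tilde\theta=\tau I+H'\in\mathcal L$. Then $\tilde\theta\preceq_{\mathcal O}\theta$ and $\phi(\tilde\theta)\ge\phi(\theta)-O(\eta\kappa^3)$. Since $\|\theta\|_*\ge1$, a small enough $c$ completes the proof. ∎

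### 6.2 One generator at a time

Call $\theta$ *$(M,\beta)$-regular* if it is $M$-balanced, $\|\theta\|_*\le\beta$ and $\|\theta_0\|_*\ge\beta/M$. The next result does not involve $\kappa$.

**Proposition 2.** *For $M\ge1$, the conclusions of Theorem 2 hold with $M$ in place of $\kappa$ and with the minimum taken over $(M,\beta)$-regular matrices.*

*Proof.* Assume that $A$ is finite at some regular matrix, since otherwise there is nothing to prove. Replacing $A$ by $A(M\beta\,\cdot)/(M\beta)$, we may assume $\beta=1/M$. Put $\eta=c\varepsilon/M^4$. Define

$$a(z)=\min_{|\tau|\le1}\{A(\tau I+\Delta(g))-\tau\operatorname{tr}X\}$$

when $g$ is short, $M^{-2}\le|g|\le1$ and $|s-\operatorname{tr}\Delta(g)|\le8\eta M$. Put $a=+\infty$ elsewhere. This function is closed and convex, and the minimizations in Proposition 1 are eigenvalue programs.

We form two candidates, each with a known upper bound on $F_A$, and return the one with the smaller bound.

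The first is $\tau I+\Delta(g)$ at a minimizer of $a$. Its objective is at most $\min a+1$.

The second comes from the output $(H,z)$ of Proposition 1, if there is one. Lemma 3 applies with $\alpha=O(\eta M^3)$. With $\tau$ attaining $a(z)$,

$$F_A(\tau I+H')\le a(z)-\phi(H)+O(\eta M^3).$$

Now let $\theta$ be regular with $A(\theta)<\infty$. Then $\|\theta_0\|_1\le1$. Lemma 2 gives $Y$ and $g_*$. With $z_*=(g_*^+,g_*^-,\operatorname{tr}Y)$,

$$a(z_*)-\phi(Y)\le F_A(\theta)+16\eta M.$$

If $a(z_*)>\min a+4$, the bound for the first candidate is smaller than the left side. Otherwise $(Y,z_*)$ is a competitor. In either case the returned matrix has objective at most $F_A(\theta)+O(\eta M^3)\le F_A(\theta)+\varepsilon\beta$. ∎

*Proof of Theorem 2.* Take $M=8\kappa/\varepsilon$. Add to the candidates of Proposition 2 the best matrix $tI$ with $|t|\le\beta/p$.

By Lemma 1 it suffices to compete with $\kappa$-balanced matrices $\theta$ satisfying $\|\theta\|_*\le\beta$. If such a matrix is not regular, then $\|\theta_0\|_*<\beta/M$. With $t=\operatorname{tr}\theta/p$ we have $tI\preceq_{\mathcal O}\theta$ and $\|\theta-tI\|_1\le2\kappa\beta/M$. So $F_A(tI)\le F_A(\theta)+\varepsilon\beta/2$. ∎

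*Proof of Theorem 3.* Use the input $-X$ and the generator $A(\theta)=-\log\det\theta+\lambda\operatorname{tr}\theta$ on $\{\theta\succ0\}$. Optimality under scaling gives $\langle X,\hat\theta\rangle+\lambda\|\hat\theta\|_1=p$. Hence $\|\hat\theta\|_1\le b$, where $b=p/\lambda$.

Put $\alpha=\varepsilon\lambda/8$, let $\Pi$ be a diagonal projection of rank $q$, and consider

$$\theta=\hat\theta+\alpha D(\hat\theta)+\chi\frac{\alpha b}p\Pi,\qquad\chi\in\{0,1\}.$$

The seminorm $\min_t\|\cdot-tI\|_*$ takes the value $q\ge p/3$ at $\Pi$. By the triangle inequality, one choice of $\chi$ gives $\|\theta_0\|_*\ge\alpha b/6$. Also $\|\theta\|_*\le3b$. Since $\theta\succeq\hat\theta$,

$$F_A(\theta)\le F_A(\hat\theta)+4\alpha b=F_A(\hat\theta)+\varepsilon p/2.$$

By construction $D(\theta)\preceq(2/\alpha)\theta$, and so $D(\theta_0)\preceq(2/\alpha)\theta_0+(3/\alpha)\tau I$. The median satisfies $0<\tau\le6b/p\le(36/\alpha)\|\theta_0\|_*/p$. This gives $\tau I\prec_w(36/\alpha)\sigma(\theta_0)$.

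Thus $\theta$ is $(110/\alpha^2,3b)$-regular. Apply Proposition 2 with accuracy $\varepsilon\lambda/6$. ∎

## 7 Smaller groups

### 7.1 Sign flips

Theorem 1 fails for the full class considered by Vu (2018a).

**Proposition 3.** *There is a constant $\varepsilon>0$ and, for infinitely many $p$, a correlation matrix with $\lambda=1/6$ and $\kappa=7$ at which every $\varepsilon$-sufficient subspace for the sign invariant generators has dimension at least $p(p-4)/4$.*

*Proof.* Use (2.1), with $p\ge8$ and a 3-regular graph $\mathcal E$ in which every $U$ with $|U|\le p/2$ has at least $h|U|$ boundary edges. Such graphs exist for a fixed $h\in(0,1]$ (Hoory, Linial and Wigderson, 2006).

Let $Z$ be the adjacency matrix of a uniformly random perfect matching, with independent random signs and with edges of $\mathcal E$ removed. Put $\theta=N+(h/2)Z$, so that $\|\theta\|_*\le4p$. Let $A$ be the convex indicator of the sign orbitope of $\theta$. Its elements are $B\circ\theta$, where $B=\mathbb E\,yy^T$ for a random sign vector $y$.

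A set $U$ is left by at most $|U|$ matching edges. Summing over unordered edges, we get $\sum_{\mathcal E}(1-B_{ij})\ge h\sum_Z(1-B_{ij})$. Therefore

$$\phi(\theta)-\phi(B\circ\theta)\ge\frac13\sum_{\mathcal E}(1-B_{ij})-\frac h6\sum_Z(1-B_{ij})\ge\frac h6\sum_Z(1-B_{ij}).$$

So an $\varepsilon$-sufficient $\mathcal L$ contains some $B\circ\theta$ with $\|B\circ Z-Z\|_F^2\le96\varepsilon p/h$.

Let $\mathcal L'$ be the projection of $\mathcal L$ onto the $n_0=p(p-4)/2$ non-edges. The matrix $Z$ is isotropic in that space, and $\mathbb E\|Z\|_F^2\ge p/2$. Thus

$$\Big(1-\frac{\dim\mathcal L'}{n_0}\Big)\frac p2\le\mathbb E\operatorname{dist}(Z,\mathcal L')^2\le\frac{96\varepsilon p}h.$$

Take $\varepsilon=h/400$. ∎

### 7.2 Sign flips and relabeling

The Ising generator is not spectral, but it is invariant under signed permutations. This intermediate group gives an exact reduction inside clusters, useful when the excess over the threshold is small. It covers all four of Vu's matrix estimators.

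**Proposition 4.** *Suppose $X$ has constant diagonal, and let $r$ be the largest row sum of $S_\lambda$. The symmetric matrices that vanish at every off-diagonal position with $|X_{ij}|<\lambda-4r$ form a $0$-sufficient subspace for generators invariant under signed permutations.*

*Proof.* It suffices to show that a maximizer $\theta$ of $\phi$ on any orbitope of this group lies in the subspace.

By the minimax theorem there is a symmetric $W$ with $W_{aa}=X_{aa}$ and $|W_{ab}-X_{ab}|\le\lambda$ such that $\theta$ maximizes $\langle W,\cdot\rangle$ on the orbitope and $\langle W,\theta\rangle=\phi(\theta)$. Thus $W_{ab}=X_{ab}-\lambda\operatorname{sign}\theta_{ab}$ on the off-diagonal support of $\theta$. In particular $W_{ab}\theta_{ab}\le(S_\lambda)_{ab}|\theta_{ab}|$ for $a\ne b$.

Suppose $i\ne j$, $\theta_{ij}\ne0$ and $|X_{ij}|<\lambda-4r$. Then $|W_{ij}|>4r$. Let $\theta_{kl}$ be an off-diagonal entry of largest magnitude. Move it to position $(i,j)$, with the sign of $W_{ij}$, by a signed permutation of $\{i,j,k,l\}$. Then erase all other off-diagonal entries meeting these indices by averaging over sign flips. The value of $\langle W,\cdot\rangle$ increases by at least $2(|W_{ij}|-4r)|\theta_{kl}|>0$, a contradiction. ∎

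## 8 Discussion

Under sign symmetry, a well connected graph can rule out even approximate reduction to a small subspace. Under rotation symmetry connectivity is irrelevant, and the size of the excess over the threshold takes its place.

The results have limits. Theorems 1–3 control the objective and need not reproduce the support of the exact solution. The polynomials have large degree, and we make no claim that the algorithms are competitive at present problem sizes. Their dependence on accuracy is worse than that of dense methods. Theorem 1 gives size $p^{1+o(1)}$ only when $\kappa/\varepsilon$ is fixed or grows very slowly.

Two questions remain open. Can the dimension in Theorem 1 be made polynomial in $\kappa/\varepsilon$ and $\log p$? And for which generators besides the log-determinant can $\kappa$ be removed from Theorem 2?

## A Additional proofs

### A.1 Proof of Lemma 4

**The test.** Extend the restriction of $\Gamma_g$ to each grid block to a line $k\mapsto u+tk$. Each of these $m$ lines dominates $\Gamma_g$ on $[0,\infty)$ and has $u\ge\zeta$ and $\zeta\le t\le2$. For each line put

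$$E=D+tI,\qquad H_y=H-tI+yE,$$

and let $P_y$ project onto the positive eigenspace of $H_y$. Set

$$J=\lceil\log_2(2/\zeta)\rceil,\qquad w=\frac\eta{40J},\qquad\nu=\frac{w\eta}{200J}.$$

For $y\in\{0,2w,\dots,2(J-1)w\}$ define

$$Q=\mathbb E\,P_{y+\nu\xi},\qquad\xi\sim N(0,1).$$

Section A.2 constructs a real matrix $\tilde Q$ with $\|\tilde Q\|\le1$ that is within any prescribed power of $\eta/p$ of $Q$. It can be applied to a vector in time $n\,\mathrm{poly}$.

Put $P=\tilde Q\tilde Q^T$ and $V=\tilde Q\Omega$, where $\Omega$ has $r=\mathrm{poly}$ columns of independent $N(0,1/r)$ entries. The Johnson–Lindenstrauss lemma gives (5.3) with high probability. Check (5.2) for every line and every $y$. Return a successful $\hat P$ if there is one, and otherwise declare that the inequalities hold.

**Correctness.** Suppose $\Lambda_k(H)>\Gamma_g(k)$ for some $k$, which we may take in $[0,p]$. Use a line that agrees with $\Gamma_g$ at $k$.

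The function $h(y)=\operatorname{tr}(H_y)_+$ is convex and nondecreasing, with subgradient $h'(y)=\langle P_y,E\rangle\in[0,3p]$. Moreover

$$h(0)\ge\Lambda_k(H)-tk>u\ge\zeta,\qquad h(1)=\operatorname{tr}(H+D)\le2.$$

So $h$ cannot double $J$ times on $[0,1]$. Some tested $y\le\eta/20$ therefore has $h(y+2w)\le2h(y)$. Convexity gives $h'(y+w)\le2h(y)/w$. Consequently

$$\big(\mathbb E\,h'(y+\nu\xi)^2\big)^{1/2}\le\frac{2h(y)}w+3p\,\mathbb P(\xi>200J/\eta)^{1/2}\le\frac{3h(y)}w. \tag{A.1}$$

Let $y_1=y+\nu\xi_1$ and $y_2=y+\nu\xi_2$, with $\xi_1,\xi_2$ independent standard normal variables. Since $H_y=H_{y_1}-\nu\xi_1E$,

$$\langle Q^2,H_y\rangle=\mathbb E\operatorname{tr}\big((H_{y_1})_+P_{y_2}\big)-\nu\,\mathbb E\,\xi_1\operatorname{tr}(P_{y_1}EP_{y_2}).$$

Because $(H_{y_1})_+\succeq H_{y_1}$, the first term is at least

$$\mathbb E\operatorname{tr}(H_yP_{y_2})=\mathbb E\big[h(y_2)-\nu\xi_2h'(y_2)\big]\ge h(y)-3\nu h(y)/w,$$

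by Jensen's inequality and (A.1). Cauchy–Schwarz gives $|\operatorname{tr}(P_{y_1}EP_{y_2})|\le\sqrt{h'(y_1)h'(y_2)}$, so the second term has size at most $3\nu h(y)/w$. Hence $\langle Q^2,H_y\rangle\ge(1-\eta/30)u$.

We have $\|H_y\|_*\le6p$ and $u\ge\zeta$. So a sufficiently accurate $\tilde Q$ gives $\langle P,H_y\rangle\ge(1-\eta/20)u$. That is,

$$\langle P,H+yD\rangle\ge(1-\tfrac\eta{20})u+(1-y)t\operatorname{tr}P\ge(1-\tfrac\eta{20})\Gamma_g(\operatorname{tr}P).$$

By (4.1) and (5.3), $\langle\hat P,H+\frac\eta4D\rangle\ge\langle P,H+yD\rangle$ and $\Gamma_g(\operatorname{tr}\hat P)\le(1+\frac\eta{100})\Gamma_g(\operatorname{tr}P)$. Thus (5.2) holds for this candidate. ∎

### A.2 Applying the averaged projection

The matrix $E$ may be badly conditioned. We avoid paying for this by moving the random shift into the complex plane, a device from the theory of disordered systems (Lloyd, 1969).

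Since $E\succeq\zeta I$, the matrix $H_{y+\nu\xi}$ is almost surely invertible. The identity $\int_0^\infty x(x^2+s^2)^{-1}ds=\frac\pi2\operatorname{sign}x$ gives

$$Q=\frac12I+\frac1\pi\int_0^\infty\operatorname{Re}G(s)\,ds,\qquad G(s)=\mathbb E(H_y+\nu\xi E+isI)^{-1}.$$

For $s>0$ the resolvent is holomorphic and bounded on $\operatorname{Im}\xi\ge0$. With $\varphi$ the standard normal density, Cauchy's theorem gives

$$G(s)=\int_{\mathbb R}\varphi(\xi+i)\big(H_y+\nu\xi E+i(\nu E+sI)\big)^{-1}d\xi.$$

The two formulas show that $\|\operatorname{Re}G(s)\|=O(s^{-2})$ and $\|G(s)\|\le2/(\nu\zeta)$. We may therefore restrict both $\xi$ and $\log s$ to $[-L,L]$, with $L=O(\log(p/\eta))$, at the required accuracy.

As a function of $(\xi,\log s)$, the integrand is holomorphic and bounded by a polynomial in $p/\eta$ within distance $1/2$ of this square. Indeed, the imaginary part of the matrix being inverted remains at least $(\nu\zeta/2)I$ there.

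Gauss–Legendre quadrature converges geometrically for bounded holomorphic integrands (Trefethen, 2013, Theorem 19.3). Using $O(L)$ nodes on each subinterval of length $1/2$, in each variable, gives the required accuracy with $O(L^4)$ nodes in total.

At a node, put $B=\nu E+sI$ and $Z=B^{-1/2}(H_y+\nu\xi E)B^{-1/2}$. The resolvent equals

$$B^{-1/2}(Z-iI)(Z^2+I)^{-1}B^{-1/2}.$$

Since $\pm H_y\preceq2E$, we have $\|Z\|\le2/\nu+L$. So $Z^2+I$ has condition number poly, however unequal the entries of $D$ are. A scaled Neumann series with poly terms inverts it to the required accuracy. Each term costs $O(n)$ per vector, because $B$ is diagonal.

Summing over the nodes and taking real parts defines a fixed real matrix. Dividing it by one plus the error bound gives $\tilde Q$. ∎
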